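# Which square functions characterize Hardy spaces on homogeneous groups?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a Littlewood–Paley square function to characterize $H^p$ on a homogeneous group of homogeneous dimension $Q$. The condition is that the dilates of the kernel have no common null vector in any nontrivial irreducible unitary representation. The Calderón reproducing formula assumed in earlier theorems becomes a conclusion. For kernels of finite smoothness $s$ the result holds for $Q/(Q+s)<p<\infty$, and this range is sharp on every homogeneous group.

## 1. Introduction and results

Let $G=\mathbb R^n$ be a homogeneous group in exponential coordinates. Its dilations are $\delta_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n)$, where $1=a_1\le\dots\le a_n$, and $Q=\sum a_i$. Fix a symmetric homogeneous norm with $|xy|\le|x|+|y|$ [HS], and put $\langle x\rangle=1+|x|$. Let $X_i$ and $Y_i$ be the left- and right-invariant coordinate vector fields. Write
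$$f*u(x)=\int f(xy^{-1})u(y)\,dy,\qquad u^*(x)=\overline{u(x^{-1})},\qquad D_tu=t^{-Q}u\circ\delta_{1/t}.$$
A single integer subscript on a convolution kernel denotes a dyadic dilate: $u_j=D_{2^j}u$. For a unitary representation $\pi$, put $\hat u(\pi)=\int u(y)\pi(y^{-1})\,dy$. Then $\widehat{u*v}=\hat v\,\hat u$ and $\widehat{u^*}=(\hat u)^*$.

Let $\mathcal S_0$ be the space of Schwartz functions with all moments zero. The space $H^p$ is the Folland–Stein Hardy space if $p\le1$, and $L^p$ if $p>1$. We set $\|f\|_{H^p}=\infty$ if $f\notin H^p$. A distribution $f\in\mathcal S'$ *vanishes weakly at infinity* if $f*D_tu\to0$ in $\mathcal S'$ as $t\to\infty$, for every $u\in\mathcal S$.

For $\varphi=(\varphi^1,\dots,\varphi^M)$, let $g_\varphi f=\big(\sum_\ell\int_0^\infty|f*D_t\varphi^\ell|^2\,dt/t\big)^{1/2}$. We ask when
$$\|g_\varphi f\|_p\asymp\|f\|_{H^p}.\tag{1}$$

### Previous results

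On Euclidean space, (1) holds for mean-zero Schwartz kernels whose Fourier transforms do not all vanish identically on any ray (Uchiyama [U]). Bui and Candy [BC] treat non-Schwartz kernels. For $p\le1$ they require $n+1+[n/p]$ derivatives of $\hat\varphi$ off the origin, decaying faster than $|\xi|^{-n-n/p}$.

On homogeneous groups, the general results assume a reproducing formula
$$\sum_\ell\int_0^\infty D_t(\varphi^\ell*\eta^\ell)\,\frac{dt}t=\delta\quad\text{in }\mathcal S'.\tag{2}$$

- Folland and Stein [FS, Ch. 7] treat the area integral under such an assumption. They also prove (1) for derivatives of the heat kernel on stratified groups.
- Sato [S, Theorem 1.1] proves (1) for $f\in H^p$ and $0<p\le1$. He assumes that the $\varphi^\ell\in\mathcal S$ have mean zero, and that (2) holds with $\eta^\ell\in\mathcal S$ having sufficiently many vanishing moments, depending on $p$.
- Hu, Rottensteiner, Ruzhansky and van Velthoven [HRRV] treat all $p$, and the full Triebel–Lizorkin scale, when (2) holds with $\varphi=\eta\in\mathcal S_0$.

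### Schwartz kernels

**Theorem 1.** *Let $\varphi^1,\dots,\varphi^M\in\mathcal S$ have integral zero. The following are equivalent.*

1. *For every nontrivial irreducible unitary representation $\pi$, $\ \bigcap_{\ell}\bigcap_{t>0}\ker\widehat{D_t\varphi^\ell}(\pi)=\{0\}$.*
2. *For some $p\in(0,\infty)$, (1) holds for all $f\in H^p$.*
3. *For every $p\in(0,\infty)$, (1) holds for all $f\in\mathcal S'$ vanishing weakly at infinity.*
4. *Formula (2) holds for some $\eta^\ell\in\mathcal S$.*
5. *Formula (2) holds for some $\eta^\ell\in\mathcal S_0$.*

On Euclidean space, condition 1 is the condition on rays stated above. The theorem replaces Sato's hypothesis by a necessary and sufficient condition on $\varphi$ alone. It also removes his moment assumption on $\eta$ and his assumption that $f$ already belongs to $H^p$.

### Kernels of finite smoothness

Let $\mathcal H$ be a separable Hilbert space. For $\Phi\in L^1(G;\mathcal H)$, with coordinates $\Phi^i$ in an orthonormal basis, put
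$$\mathcal G_\Phi f=\Big(\sum_{j\in\mathbb Z}|f*\Phi_j|^2\Big)^{1/2}.$$
This includes $g_\varphi$, by taking
$$\mathcal H=L^2([1,2),dt/t;\mathbb C^M),\qquad \Phi(x)=(D_t\varphi(x))_{1\le t<2}.\tag{3}$$

We use two known facts about one reference kernel.

**(A)** There is $\psi=\psi^*\in\mathcal S_0$ such that $\psi_j*\psi_k=0$ for $|j-k|\ge2$, and $f=\sum_jf*\psi_j*\psi_j$ in $L^2$ for every $f\in L^2$.

One takes the kernel of $m(\mathcal L)$, where $\mathcal L$ is Głowacki's positive homogeneous operator of degree one [G1], and $m\in C_c^\infty(1/2,2)$ is real with $\sum_j m(2^j\lambda)^2=1$ for $\lambda>0$. See [D] and [HRRV].

**(B)** ($H^p=\dot F^0_{p,2}$, [HRRV].) Let $0<p<\infty$. Then $\|\mathcal G_\psi f\|_p\lesssim\|f\|_{H^p}$. If $f\in\mathcal S'$ and $\mathcal G_\psi f\in L^p$, then $\|f-P\|_{H^p}\lesssim\|\mathcal G_\psi f\|_p$ for some polynomial $P$.

Elements of $H^p$ vanish weakly at infinity and nonzero polynomials do not. Hence $P=0$ in (B) when $f$ vanishes weakly at infinity.

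For $s>0$, let $\mathcal K_s$ consist of those $\Phi\in L^1(G;\mathcal H)$ for which, with some $\varepsilon>0$,
$$|\psi_k*\Phi(x)|\le C\,2^{-\varepsilon k_+}\frac{2^{ks}}{(1+2^k+|x|)^{Q+s}}\qquad(k\in\mathbb Z,\ x\in G).\tag{4}$$
Lemma 6 shows that the usual Calderón–Zygmund conditions of order $s$ imply (4). For example, if $s<1$, every compactly supported $s$-Hölder kernel of mean zero belongs to $\mathcal K_s$.

Call $f\in\mathcal S'$ *$s$-admissible* if it vanishes weakly at infinity and, for some $\sigma\in(0,s)$,
$$\sup_k\int|f*\psi_k(x)|\frac{2^{k\sigma}}{(1+2^k+|x|)^{Q+\sigma}}\,dx<\infty.\tag{5}$$
For such $f$, define
$$f*\Phi_j=\sum_k(f*\psi_k)*(\psi_k*\Phi_j).\tag{6}$$
By Lemma 7 this applies to $L^q$ for $1\le q<\infty$, where it is ordinary convolution, and to $H^q$ for $q>Q/(Q+s)$.

**Theorem 2.** *Let $s>0$, $\Phi\in\mathcal K_s$ and $p_s=Q/(Q+s)$. The following are equivalent.*

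- **(a)** *For every nontrivial irreducible unitary representation $\pi$, $\ \bigcap_{i,j}\ker\widehat{\Phi^i_j}(\pi)=\{0\}$.*
- **(b)** *$\|f\|_2\lesssim\|\mathcal G_\Phi f\|_2$ on $L^2$.*
- **(c)** *Every $h\in L^\infty$ with $h*\Phi_j=0$ for all $j$ is constant.*
- **(d)** *For every $p\in(p_s,\infty)$, $\ \|\mathcal G_\Phi f\|_p\asymp\|f\|_{H^p}$ for all $s$-admissible $f$.*
- **(e)** *For some $p\in(p_s,\infty)$, $\ \|f\|_{H^p}\lesssim\|\mathcal G_\Phi f\|_p$ on $\mathcal S_0$.*

**Theorem 3.** *For every $G$ and $s>0$ there are scalar kernels $\Phi^\pm\in\mathcal K_s$ satisfying (a), and functions $f^\pm\in L^2$, such that for all $0<p\le p_s$,*
$$f^+\in H^p,\quad\mathcal G_{\Phi^+}f^+\notin L^p,\qquad\qquad f^-\notin H^p,\quad\mathcal G_{\Phi^-}f^-\in L^p.$$

The criterion can be checked without constructing a dual kernel.

**Corollary 4.** *Let $\beta\in\mathcal S$ have integral one. Then (1) holds for all $0<p<\infty$ if $\varphi=\beta-D_2\beta$, or if $\varphi=(X_i\beta)_{i\in I}$ with $(X_i)_{i\in I}$ generating the Lie algebra. If instead $\beta$ is the normalized indicator of the unit ball and $\varphi=\beta-D_2\beta$, then (1) holds on $H^p$ for $2Q/(2Q+1)<p<\infty$.*

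### Sources of the methods

Sections 3 and 4 are related to the inversion theorems for singular integrals of Christ–Geller [CG], Christ [C] and Głowacki [G2, G3], but do not use them. The spectral radius argument follows ideas of Brandenburg [B] and Jaffard [J]. Section 6 adapts the almost diagonal estimates of Frazier–Jawerth [FJ] and the absorption argument of Strömberg–Torchinsky [ST]. Section 7 is a transference argument of Calderón's type.

## 2. Preliminaries

By (A), $\|\mathcal G_\psi f\|_2=\|f\|_2$, the kernel $\psi$ belongs to every $\mathcal K_s$, and
$$\psi_j=\sum_{|k-j|\le1}\psi_k*\psi_k*\psi_j.\tag{7}$$
Put $\zeta^L=\sum_{|k|\le L}\psi_k*\psi_k$ and $\phi=\sum_{k\ge0}\psi_k*\psi_k$. The latter series converges uniformly with all derivatives. Since $\zeta^L\to\delta$ as distributions, $\phi=-\sum_{k<0}\psi_k*\psi_k$ off the origin. It follows that
$$\phi\in\mathcal S,\qquad \zeta^L=\phi_{-L}-\phi_{L+1},\qquad \int\phi=1.\tag{8}$$

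Suppose $u\in L^1(G;\mathcal H)$ and $\sum_k\|\psi_k*u\|_1<\infty$, as is the case for $u\in\mathcal K_s$. Then
$$u=\sum_k\psi_k*(\psi_k*u)\ \text{ in }L^1,\qquad \|\mathcal G_uf\|_2\le\|f\|_2\sum_k\|\psi_k*u\|_1.\tag{9}$$
Indeed, the series converges absolutely and defines the same convolution operator on $L^2$ as $u$. The inequality follows by applying Minkowski's inequality to $f*u_j=\sum_k(f*\psi_{j+k})*(\psi_k*u)_j$.

Given $s,\varepsilon>0$, and writing $k\vee j=\max(k,j)$, put
$$W_k(x)=\frac{2^{ks}}{(2^k+|x|)^{Q+s}},\qquad\gamma_{kj}=2^{-s(j-k)_+-\varepsilon(k-j)_+},\qquad\omega_{kj}=\gamma_{kj}W_{k\vee j}.$$
Condition (4) says that $|\psi_k*\Phi_j|\lesssim\omega_{kj}$. For a sequence $F=(F_k)$ of nonnegative functions, set
$$(\Omega F)_j=\sum_kF_k*\omega_{kj}.$$
Primes denote the same objects with parameters $0<s'<s$ and $\varepsilon'=\varepsilon/2$.

**Lemma 5.**

1. *If $|A|\le\alpha W_k$ and $|B|\le\beta W_j$, then $|A*B|\lesssim(\alpha\|B\|_1+\beta\|A\|_1)W_{k\vee j}$.*
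2. *$\gamma_{kl}\gamma_{lj}W_{k\vee l\vee j}\le\omega_{kj}$. Hence $\omega_{kl}*\omega_{lj}\lesssim\omega_{kj}$.*
3. *$\Omega F\le\Omega'F$, $\ \Omega'\Omega F\lesssim\Omega'F$, and $\sum_j\omega_{0j}(x)\lesssim\langle x\rangle^{-Q-s'}$.*

*Proof.* 1. Let $m=k\vee j$. If $|x|\le2^m$, bound the factor of scale $2^m$ by its supremum. Otherwise, one of $|y|$ and $|xy^{-1}|$ is at least $|x|/2$, and the corresponding weight is $\lesssim W_m(x)$.

2. We have $W_{k\vee l\vee j}\le2^{s(l-m)_+}W_m$. Combine this with
$$(k-l)_++(l-j)_+\ge(k-j)_+,\qquad(l-k)_++(j-l)_+\ge(j-k)_++(l-m)_+.$$

3. We have $\omega_{kj}\le2^{-\kappa|k-j|}\omega'_{kj}$ for some $\kappa>0$. By part 2, $\sum_l\omega_{kl}*\omega'_{lj}\lesssim\omega'_{kj}$. Finally, $\omega'_{0j}\le W'_0$. ∎

**Lemma 6.** *Let $0<\varepsilon\le1$ and $0<c\le1/2$. Suppose $\int\Phi=0$ and $|\Phi(x)|\lesssim\langle x\rangle^{-Q-\varepsilon}$. Suppose also that for each $x$ there is an $\mathcal H$-valued polynomial $P_x$ of homogeneous degree at most $s$ with*
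$$|\Phi(yx)-P_x(y)|\lesssim|y|^s\langle x\rangle^{-Q-s-\varepsilon}\qquad(|y|\le c\langle x\rangle).$$
*Then $\Phi\in\mathcal K_s$.*

*Proof.* For $|y|\le c\langle x\rangle$ we have $|P_x(y)|\lesssim\langle x\rangle^{-Q-\varepsilon}$. By scaling, $|P_x(y)|\lesssim|y|^s\langle x\rangle^{-Q-s-\varepsilon}$ for all other $y$. Put $t=2^k$. From $\psi_k*\Phi(x)=\int\psi_k(y^{-1})(\Phi(yx)-P_x(y))\,dy$ we obtain, for every $N>0$,
$$|\psi_k*\Phi(x)|\lesssim t^s\langle x\rangle^{-Q-s-\varepsilon}+t^{-Q}(t/\langle x\rangle)^N.$$
Taking $N=Q+s$ settles the case $t\le1$.

For $t\ge1$, use $\int\Phi=0$ and $|\psi_k(xy^{-1})-\psi_k(x)|\lesssim t^{-Q}\min(1,|y|/t)$ to get $|\psi_k*\Phi|\lesssim t^{-Q-\varepsilon/2}$. This suffices if $\langle x\rangle\le t$. If $\langle x\rangle>t$, take $N=2(Q+s)$ and combine the two bounds using $\min(A,B+C)\le B+\sqrt{AC}$. This gives (4) with $\varepsilon/4$ in place of $\varepsilon$. ∎

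By Taylor's inequality [FS, Theorem 1.37], the lemma applies for every $s$ to mean-zero Schwartz functions, uniformly on bounded sets. Thus (3) belongs to every $\mathcal K_s$ in the setting of Theorem 1.

**Lemma 7.**

1. *Suppose (5) holds and $\sigma<s'<s$. Put $U_k=|f*\psi_k|$. Then $\Omega'U$ is finite everywhere. In particular, (6) converges absolutely.*
2. *Elements of $L^q$, $1\le q<\infty$, and of $H^q$, $p_s<q\le1$, are $s$-admissible, with $\sigma$ depending only on $q,s,Q$. On $L^q$, (6) is ordinary convolution.*
3. *If $f$ vanishes weakly at infinity, it is $s$-admissible for all large $s$. For (3) with $\varphi$ Schwartz of mean zero, (6) is ordinary convolution.*

*Proof.* 1. For fixed $j$ and $x$, the function $y\mapsto\omega'_{kj}(y^{-1}x)$ is at most $C_{j,x}2^{-\kappa|k|}$ times the weight in (5), for some $\kappa>0$.

2. In both cases $\|f*D_tu\|_\infty\lesssim t^{-Q/q}$ for $u\in\mathcal S$, and $\|f*\psi_k\|_q\lesssim1$. If $q\ge1$, use that the weights in (5) are bounded in $L^1\cap L^\infty$. If $q<1$, the two bounds give $\|f*\psi_k\|_1\lesssim2^{-k\sigma}$ with $\sigma=Q(1/q-1)<s$. The last assertion follows from (9).

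3. The bilinear forms $(u,v)\mapsto\langle f*D_tu,v\rangle$, $t\ge1$, are pointwise bounded on $\mathcal S\times\mathcal S$. By the Banach–Steinhaus theorem they are equicontinuous. So a fixed negative Sobolev norm of $f*D_tu$ on the unit ball is bounded by a Schwartz seminorm of $u$, uniformly in $t\ge1$.

Since $X_i(f*D_tu)=t^{-a_i}f*D_tX_iu$, the same Sobolev norm of every derivative is bounded in this way. Sobolev embedding then bounds $|f*D_tu(0)|$ by a seminorm of $u$, uniformly in $t\ge1$. Taking $u$ to be a right translate of $\psi$ gives, for some $N$,
$$|f*\psi_k(x)|\lesssim(1+2^{-k}|x|)^N\qquad(k\ge0).$$
After enlarging $N$, temperedness gives $|f*\psi_k(x)|\lesssim2^{-kN}\langle x\rangle^N$ for $k\le0$. Hence (5) holds for $\sigma>N$. The last assertion holds because $f*\zeta^L\to f$ in $\mathcal S'$, by (8). ∎

## 3. The $L^2$ lower bound: (a) implies (b)

Suppose (b) fails. Choose $f_\nu$ with $\|f_\nu\|_2=1$ and $\|\mathcal G_\Phi f_\nu\|_2\to0$. We construct a representation in which the $\Phi^i_j$ have a common null vector.

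**Step 1: a limiting representation.** Let $\mathcal D$ be the space of scalar $u\in L^1$ with
$$\|u\|_{\mathcal D}=\sum_k\|\psi_k*u\|_1<\infty.$$
By (9) it is a Banach space. It is separable because it embeds in $\ell^1(L^1)$.

Dyadic dilations and the right translations $\rho(y)u=u(\cdot\,y)$ are isometries of $\mathcal D$. By dominated convergence, $\rho$ is strongly continuous. Since $\|u*v\|_{\mathcal D}\le\|u\|_{\mathcal D}\|v\|_1$, the series in (9) converges in $\mathcal D$.

Taking a limit along a free ultrafilter, define
$$[u,v]=\lim_\nu\sum_j\langle f_\nu*u_j,f_\nu*v_j\rangle_{L^2}.$$
By (9), $0\le[u,u]\le\|u\|_{\mathcal D}^2$. Let $E$ be the associated separable Hilbert space, and let $\Lambda:\mathcal D\to E$ be the canonical contraction, which has dense range. Then
$$\|\Lambda\psi\|=1,\qquad\Lambda\Phi^i_j=0\quad\text{for all }i,j.$$

We have $f*(\rho(y)u)_j=\rho(\delta_{2^j}y)(f*u_j)$. Therefore $\pi(y)\Lambda u=\Lambda\rho(y)u$ defines a strongly continuous unitary representation on $E$. The formula $J\Lambda u=\Lambda D_2u$ defines a unitary operator, and
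$$J\pi(y)J^{-1}=\pi(\delta_2y).$$
For $v\in L^1$, the Bochner integral $u*v=\int v(y)\rho(y^{-1})u\,dy$ gives $\Lambda(u*v)=\hat v(\pi)\Lambda u$. Consequently
$$\Lambda u=\sum_k\widehat{\psi_k*u}(\pi)\,\Lambda\psi_k\qquad(u\in\mathcal D).\tag{10}$$
Each $\psi_k*u$ has integral zero. By (10), a $\pi$-fixed vector is orthogonal to $\Lambda\mathcal D$, and so is zero.

**Step 2: a projection with orthogonal dilates.** Let $G_i=\exp\operatorname{span}(X_i,\dots,X_n)$, and let $G_{n+1}$ be trivial. These subgroups are normal and dilation invariant, and $[G,G_i]\subset G_{i+1}$.

Let $E_i$ be the space of $G_i$-fixed vectors. It is invariant under $\pi$ and $J^{\pm1}$. Since $E_1=0$ and $E_{n+1}=E\ne0$, there is an $i$ with $E_i=0\ne E_{i+1}$.

On $E_{i+1}$, the unitary group $t\mapsto\pi(\exp tX_i)$ commutes with $\pi(G)$. Its self-adjoint generator $Z$ has kernel $E_i=0$ and satisfies $JZJ^{-1}=2^{a_i}Z$. Let $\Pi$ be the spectral projection of $|Z|$ for $[1,2^{a_i})$, extended by zero on $E_{i+1}^\perp$.

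Then $\Pi$ commutes with $\pi$. The projections $J^{-k}\Pi J^k$, $k\in\mathbb Z$, are mutually orthogonal and sum to the projection onto $E_{i+1}$. In particular $\Pi\ne0$.

**Step 3: the null vector.** Put $w_k=\Pi\Lambda\psi_k=\Pi J^k\Lambda\psi$. Step 2 gives $\sum_k\|w_k\|^2\le1$. The vectors $\widehat{\psi_k}(\pi)w_k$ have norms at most $\|\psi\|_1\|w_k\|$. By (A), two of them are orthogonal when their indices differ by at least two. Thus
$$v=\sum_k\widehat{\psi_k}(\pi)w_k$$
converges in $E$. By (10),
$$\hat u(\pi)v=\Pi\Lambda u\qquad(u\in\mathcal D).$$
Since $\Pi\ne0$ and $\Lambda\mathcal D$ is dense, $v\ne0$. Also $\widehat{\Phi^i_j}(\pi)v=0$ for all $i,j$.

Decompose $\pi$ as a direct integral of irreducible representations $\pi_\lambda$. For almost every $\lambda$, the component $v_\lambda$ is annihilated by all of the countably many operators $\widehat{\Phi^i_j}(\pi_\lambda)$. If (a) held, almost every nonzero $v_\lambda$ would lie in a trivial representation. Then $v$ would be fixed, contradicting Step 1. ∎

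## 4. A Wiener lemma without loss of regularity

Let $R$ be a bounded operator on $L^2$ commuting with left translations. Write $\|R\|$ for its operator norm, and put $R_{kj}=(R\psi_k)*\psi_j$. We have $R(g*\psi_k)=g*R\psi_k$ for $g\in L^1$, and by density for $g\in L^2$. Hence, for two such operators,
$$(Rf)*\psi_j=\sum_k(f*\psi_k)*R_{kj},\qquad(SR)_{kj}=\sum_lR_{kl}*S_{lj}.\tag{11}$$
Let $\mathcal A=\mathcal A_{s,\varepsilon}$ consist of those $R$ for which
$$\|R\|_{\mathcal A}=\sup_{k,j,x}\frac{|R_{kj}(x)|}{\omega_{kj}(x)}<\infty.$$
It contains the identity. By (11) and Schur's test, $\|R\|\lesssim\|R\|_{\mathcal A}$.

**Proposition 8.** *If $R\in\mathcal A$ and $\|R\|<1$, then $(I-R)^{-1}\in\mathcal A$.*

*Proof.* **Step 1.** We first show that $L^2$ boundedness gives rapid decay between scales, at the cost of spatial growth. For every integer $N\ge1$ there is $d$ such that, with $m=k\vee j$,
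$$|R_{kj}(x)|\le C_N\|R\|\,2^{-N|k-j|}\,2^{-mQ}(1+2^{-m}|x|)^d.\tag{12}$$
Since $R_{kj}(x)=\overline{(R^*)_{jk}(x^{-1})}$, we may assume $j\le k$. Conjugating $R$ by a dilation, we may assume $k=0$.

Let $h=R\psi$. By (7), $h=\zeta^1*h$. So for every multi-index $\alpha$,
$$\|Y^\alpha h\|_\infty\le\|Y^\alpha\zeta^1\|_2\|h\|_2\le C_\alpha\|R\|.$$
The group law is polynomial, and Euclidean derivatives are combinations of the $Y^\alpha$ with polynomial coefficients. Also $|y_i|\lesssim|y|\langle y\rangle^{a_n}$. Therefore $y\mapsto h(xy^{-1})$ differs from its Euclidean Taylor polynomial of degree $N-1$ at $0$ by at most
$$C\|R\|\,|y|^N\langle x\rangle^d\langle y\rangle^d$$
for some $d$. Integrating against $\psi_j\in\mathcal S_0$, where $j\le0$, proves (12).

**Step 2.** Fix $N\ge\max(s,\varepsilon)+1$. Choose $\theta\in(0,1)$ so small that $(1-\theta)(Q+s)-\theta d>Q$. Take the geometric mean of (12) and $|R_{kj}|\le\|R\|_{\mathcal A}\omega_{kj}$, with weights $\theta$ and $1-\theta$, and integrate. This gives
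$$\|R_{kj}\|_1\lesssim[R]\,\gamma_{kj}2^{-\theta|k-j|},\qquad\text{where }[R]=\|R\|^\theta\|R\|_{\mathcal A}^{1-\theta}.$$
For any $R,S\in\mathcal A$, parts 1 and 2 of Lemma 5 now give
$$|R_{kl}*S_{lj}|\lesssim\Big(\|R\|_{\mathcal A}[S]\,2^{-\theta|l-j|}+[R]\,\|S\|_{\mathcal A}2^{-\theta|k-l|}\Big)\omega_{kj}.$$
Summing over $l$, we obtain
$$\|SR\|_{\mathcal A}\lesssim\|S\|_{\mathcal A}\|R\|_{\mathcal A},\qquad\|R^2\|_{\mathcal A}\lesssim\|R\|^\theta\|R\|_{\mathcal A}^{2-\theta}.$$

**Step 3.** By the first inequality, $\varrho=\lim_\nu\|R^\nu\|_{\mathcal A}^{1/\nu}$ exists and is finite. The second, applied to $R^\nu$, gives $\varrho^2\le\|R\|^\theta\varrho^{2-\theta}$. Thus $\varrho\le\|R\|<1$, and $\sum_\nu\|R^\nu\|_{\mathcal A}<\infty$.

Each map $R\mapsto R_{kj}(x)$ is continuous in the operator norm. Hence the sum of the Neumann series belongs to $\mathcal A$. ∎

## 5. A reproducing formula

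For two $\mathcal H$-valued functions, write $F*B=\sum_iF^i*B^i$. The involution acts on coordinates. Note that $|F*B|\le|F|*|B|$.

**Proposition 9.** *If $\Phi\in\mathcal K_s$ satisfies (b), there are $\mathcal H$-valued functions $B_{lj}$ such that*
$$|B_{lj}|\lesssim\omega_{lj},\qquad\psi_j=\sum_l\Phi_l*B_{lj}\quad\text{in }L^1.\tag{13}$$

*Proof.* Define operators from $L^2$ to $\ell^2(L^2(G;\mathcal H))$ by
$$\mathcal Cf=(f*\Phi_l)_l,\qquad\mathcal C_Lf=(f*(\zeta^L*\Phi)_l)_l.$$
The proof of (9) shows that they are bounded and that
$$\|\mathcal C-\mathcal C_L\|\le\sum_{|k|>L}\|\psi_k*\Phi\|_1\longrightarrow0.$$
By (b), $cI\le\mathcal C^*\mathcal C\le C_0I$ with $c>0$. Fix $L$ so large that $T=\mathcal C_L^*\mathcal C$ satisfies $\|I-C_0^{-1}T\|<1$. With $\Theta=(\zeta^L*\Phi)^*=\Phi^**\zeta^L$, we have
$$Tf=\sum_lf*\Phi_l*\Theta_l.\tag{14}$$

By (4), $|\Theta|\lesssim W_0$. Moreover $\Theta_l*\psi_j=0$ when $|l-j|>L+1$. Hence $|\Theta_l*\psi_j|\lesssim\omega_{lj}$. Lemma 5 gives
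$$|T_{kj}|\le\sum_{|l-j|\le L+1}|\psi_k*\Phi_l|*|\Theta_l*\psi_j|\lesssim\omega_{kj}.$$
So $T\in\mathcal A$, and Proposition 8 gives $T^{-1}\in\mathcal A$. Set
$$B_{lj}=\sum_{|m-l|\le L+1}\Theta_l*\psi_m*(T^{-1})_{mj}.$$
Lemma 5 gives $|B_{lj}|\lesssim\omega_{lj}$, so the series in (13) converges in $L^1$. Apply (11) to $f=T^{-1}(Tf)$ and use (14). We get $f*\psi_j=\sum_lf*\Phi_l*B_{lj}$ for all $f\in L^2$, which proves (13). ∎

**(b) implies (c).** Let $h\in L^\infty$ satisfy $h*\Phi_l=0$ for all $l$. By (13), $h*\psi_j=0$ for all $j$. By (8), $h*\phi_{-L}=h*\phi_{L+1}$ for all $L$. As $L\to\infty$, the left side tends to $h$ in $\mathcal S'$, while each $X_i$-derivative of the right side tends uniformly to zero. Thus $h$ is constant. ∎

**(c) implies (a).** Let $v$ belong to the intersection in (a), and put $h(x)=\langle\pi(x)v,v\rangle$. Then
$$h*\Phi^i_j(x)=\langle\pi(x)\widehat{\Phi^i_j}(\pi)v,v\rangle=0.$$
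So $h$ is constant and $v$ is fixed. Since $\pi$ is nontrivial and irreducible, $v=0$. ∎

## 6. Hardy space estimates: (b) implies (d)

Let $\mathcal M$ be the Hardy–Littlewood maximal operator for the balls $B(x,t)=\{y:|x^{-1}y|<t\}$. Put $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$.

**Proposition 10.** *Let $\Phi\in\mathcal K_s$ satisfy (b), let $p_s<r<1$, and let $f$ be $s$-admissible. Then, for some $\kappa>0$,*
$$|f*\psi_j|\lesssim\sum_k2^{-\kappa|j-k|}\mathcal M_r(f*\Phi_k),\qquad|f*\Phi_j|\lesssim\sum_k2^{-\kappa|j-k|}\mathcal M_r(f*\psi_k).$$
*The constants depend on $f$ only through the exponent $\sigma$ in (5).*

*Proof.* Choose $s'$ with $\max(\sigma,Q(1/r-1))<s'<s$. For a nonnegative sequence $F$, put
$$(A_qF)_k(x)=\Big(\frac1{|B(x,2^k)|}\int_{B(x,2^k)}F_k^q\Big)^{1/q},$$
with the essential supremum when $q=\infty$. The weights $W_m$ and $W'_m$ change by a bounded factor under left or right translations of size at most $2^m$. Therefore
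$$\Omega'F\lesssim\Omega'A_1F,\qquad A_\infty\Omega F\lesssim\Omega F.\tag{15}$$

**Step 1: absorption.** Let $U_k=|f*\psi_k|$ and $V_k=|f*\Phi_k|$. By (6) and (7),
$$V\lesssim\Omega U,\qquad U\lesssim\Omega'U.$$
By (7) and (13),
$$f*\psi_j=\sum_k\sum_l(f*\psi_k)*(\psi_k*\Phi_l)*B_{lj}.$$
The sums and integrals converge absolutely, because $\Omega\Omega U\lesssim\Omega'U<\infty$ by Lemmas 5 and 7. Summing first over $k$ gives $U\lesssim\Omega V$.

We have $A_1V\le(A_\infty V)^{1-r}(A_rV)^r$. Lemma 5, (15) and Hölder's inequality therefore give, at each index and each point,
$$\Omega'U\lesssim\Omega'V\lesssim\Omega'A_1V\le(\Omega'A_\infty V)^{1-r}(\Omega'A_rV)^r\lesssim(\Omega'U)^{1-r}(\Omega'A_rV)^r.$$
The last step uses $\Omega'A_\infty V\lesssim\Omega'\Omega U\lesssim\Omega'U$. Since $\Omega'U$ is finite,
$$U\lesssim\Omega'U\lesssim\Omega'A_rV.\tag{16}$$
Applying (16) with $\psi$ in place of $\Phi$ also gives
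$$V\lesssim\Omega'U\lesssim\Omega'A_rU.\tag{17}$$

**Step 2: the maximal estimate.** Fix $x,k,j$ and let $m=k\vee j$. Put
$$g(y)=(A_rF)_k(y)W'_m(y^{-1}x),\qquad \mathcal I=\int F_k(z)^rW'_m(z^{-1}x)^r\,dz.$$
The slow variation of $W_m'$ gives $\sup g^r\lesssim2^{-kQ}\mathcal I$ and $\int g^r\lesssim \mathcal I$. Since $r(Q+s')>Q$, summing over dyadic annuli gives $\mathcal I\lesssim2^{mQ(1-r)}\mathcal M(F_k^r)(x)$. Thus
$$\int g\le(\sup g)^{1-r}\int g^r\lesssim2^{(m-k)Q(1/r-1)}\mathcal M_rF_k(x).$$
Multiply by $\gamma'_{kj}$ and sum over $k$. With $\kappa=\min(\varepsilon',\,s'-Q(1/r-1))>0$, we get
$$(\Omega'A_rF)_j\lesssim\sum_k2^{-\kappa|j-k|}\mathcal M_rF_k.$$
Together with (16) and (17), this proves the proposition. ∎

Now let $p>p_s$ and choose $p_s<r<\min(p,1)$. The Fefferman–Stein inequality, valid on spaces of homogeneous type [GLY], gives
$$\Big\|\Big(\sum_k(\mathcal M_rF_k)^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_p.$$
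Proposition 10, Young's inequality on $\mathbb Z$ and (B) now yield
$$\|\mathcal G_\Phi f\|_p\asymp\|\mathcal G_\psi f\|_p\asymp\|f\|_{H^p},$$
with constants that may depend on $\sigma$. If one of these quantities is finite, then $f\in H^p$. By Lemma 7 we may then repeat the argument with $\sigma$ depending only on $p,s,Q$. So the constants are independent of $f$, and (d) holds. ∎

## 7. Necessity: (e) implies (b)

Clearly (d) implies (e). Assume (e). By (B), $\|\mathcal G_\psi f\|_p\lesssim\|\mathcal G_\Phi f\|_p$ on $\mathcal S_0$. Apply this to finite sums with random signs. The Khintchine–Kahane inequality in Hilbert space and monotone convergence give
$$\Big\|\Big(\sum_\nu(\mathcal G_\psi f_\nu)^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_\nu(\mathcal G_\Phi f_\nu)^2\Big)^{1/2}\Big\|_p\tag{18}$$
for every sequence $(f_\nu)$ in $\mathcal S_0$.

Fix $g\in L^2$, an integer $L\ge1$, and an orthonormal basis $(e_\nu)$ of $L^2$. For $\lambda\ge1$, take
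$$f_\nu=\big(1_{B(0,\lambda)}\,\langle\rho(\cdot)g,e_\nu\rangle\big)*\zeta^L\in\mathcal S_0.$$
For $\Psi\in\{\psi,\Phi\}$, consider the Hilbert-valued kernel $K=(\zeta^L*\Psi_j)_j$. Choose $0<s'<s$ with $p(Q+s')>Q$. By Lemma 5, $|K(y)|\le C_L\langle y\rangle^{-Q-s'}$. Parseval's identity gives
$$\Big(\sum_\nu\mathcal G_\Psi f_\nu(x)^2\Big)^{1/2}=\big\|g*\big(K1_{\{y:\,|xy^{-1}|<\lambda\}}\big)\big\|_2.$$

Put $x=\delta_\lambda z$ and let $\lambda\to\infty$. The right side tends to $\|g*K\|_2=\|\mathcal G_\Psi(g*\zeta^L)\|_2$ if $|z|<1$, and to zero if $|z|>1$. By Young's inequality it is at most $C_L\|g\|_2\langle z\rangle^{-Q-s'}$. Indeed, for $|z|\ge2$ the indicated set has measure $c\lambda^Q$ and lies in $\{|y|\ge\lambda|z|/2\}$.

After this change of variables, dominated convergence in (18) gives
$$\|g*\zeta^L\|_2=\|\mathcal G_\psi(g*\zeta^L)\|_2\le C\|\mathcal G_\Phi(g*\zeta^L)\|_2,$$
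with $C$ independent of $L$. Letting $L\to\infty$ and using (9) proves (b). This completes the proof of Theorem 2. ∎

## 8. Proofs of Theorem 1 and Corollary 4

Define $\Phi$ by (3). Since $t\mapsto D_t\varphi$ is continuous in $L^1$, condition 1 of Theorem 1 is exactly (a). Likewise, the hypothesis on $h$ in (c) means that $h*D_t\varphi=0$ for all $t>0$.

**Conditions 1, 2 and 3 are equivalent.** Condition 3 implies condition 2. Since $\mathcal S_0\subset H^p$, condition 2 implies (e) for large $s$, and hence condition 1.

Assume condition 1. Theorem 2, with $s$ fixed so that $p_s<p$, gives (1) on $H^p$. Suppose $f$ vanishes weakly at infinity and $g_\varphi f\in L^p$. Lemma 7 and Theorem 2, with a larger $s$, show that $f\in H^p$. This proves condition 3.

**Condition 4 implies condition 1.** By (2), the function
$$u=\sum_\ell\int_1^\infty D_t(\varphi^\ell*\eta^\ell)\,\frac{dt}t$$
is Schwartz and has integral one ([FS, p. 51]; see also [S, proof of Lemma 3.1]). If $h$ is as in (c), then $h*D_tu$ is independent of $t$. Letting $t\to0$ shows that it equals $h$. Letting $t\to\infty$ shows that its derivatives vanish. So (c) holds, and hence (a).

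**Condition 1 implies condition 5.** Let $T$ be the operator (14). It commutes with dyadic dilations, and its choice does not depend on $s$. Thus for every $s$ we have $T^{-1}\in\mathcal A_{s,\varepsilon}$ for some $\varepsilon>0$. By Lemma 5,
$$T^{-1}\psi=\sum_j(T^{-1})_{0j}*\psi_j$$
decreases faster than every power of $\langle x\rangle$. Since $Y^\alpha(\psi*T^{-1}\psi)=(Y^\alpha\psi)*T^{-1}\psi$, we have $\psi*T^{-1}\psi\in\mathcal S_0$. Hence
$$\xi:=T^{-1}\zeta^L=\sum_{|k|\le L}(\psi*T^{-1}\psi)_k\in\mathcal S_0.$$
Applying $T^{-1}$ to (14) gives $f=\sum_lf*\vartheta_l$ for $f\in L^2$, where
$$\vartheta=\Phi*\Phi^**\xi=\sum_\ell\int_1^2D_\tau\big(\varphi^\ell*(\varphi^\ell)^**D_{1/\tau}\xi\big)\frac{d\tau}\tau.$$
Conjugating by dilations gives $f=\sum_lf*D_{2^lt}\vartheta$ for every $t>0$.

For $f\in\mathcal S$, we have $\|f*D_tu\|_\infty\lesssim\min(t,t^{-Q})$ uniformly for $u$ in bounded subsets of $\mathcal S_0$. We may therefore integrate over $t\in[1,2]$ and use Fubini's theorem. This gives, pointwise,
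$$f=\sum_\ell\int_0^\infty f*D_t(\varphi^\ell*\eta^\ell)\frac{dt}t,\qquad\eta^\ell=\frac1{\log2}\,(\varphi^\ell)^**\int_1^2D_{1/\tau}\xi\,\frac{d\tau}\tau\in\mathcal S_0.$$
Evaluating at the origin gives (2). Since condition 5 implies condition 4, Theorem 1 is proved. ∎

**Proof of Corollary 4.** In the indicator case, the kernel (3) is bounded, compactly supported and of mean zero. It satisfies
$$|\Phi(yx)-\Phi(x)|^2\lesssim\big||yx|-|x|\big|\le|y|.$$
So it belongs to $\mathcal K_{1/2}$ by Lemma 6. In all cases it remains to verify (c), and it is enough to show that $h*D_t\beta$ is constant for each $t$.

For $\varphi=(X_i\beta)_{i\in I}$, we have $X_i(h*D_t\beta)=0$ for $i\in I$, and these fields generate the Lie algebra. For $\varphi=\beta-D_2\beta$, we have $h*D_t\beta=h*D_{2^mt}\beta$ for every $m$. Hence
$$|h*D_t\beta(xy)-h*D_t\beta(x)|\le\|h\|_\infty\,\|\rho(\delta_{2^{-m}/t}\,y)\beta-\beta\|_1,$$
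and the right side tends to zero as $m\to\infty$. ∎

## 9. Sharpness: proof of Theorem 3

The coordinate $x_1$ is a homomorphism from $G$ to $\mathbb R$. Put $\tilde u(\lambda)=\int u(x)e^{-i\lambda x_1}dx$. Since $\psi$ satisfies (b), and hence (a), there is $\lambda\ne0$ with $\tilde\psi(\lambda)\ne0$. Define
$$b(x)=e^{i\lambda x_1}\langle x\rangle^{-Q-s},\qquad Rf=\sum_lf*(\psi*b*\psi)_l.$$
By (A) and the Cauchy–Schwarz inequality, $\|R\|\le\|b\|_1$. Also $R_{kj}=0$ for $|k-j|>2$, and $|R_{kj}|\lesssim W_{k\vee j}$. Thus $R\in\mathcal A_{s,1}$.

For $u,v\in\mathcal S$, we have $u*b_l*v(x)=\iint u(y)b_l(y^{-1}xz^{-1})v(z)\,dy\,dz$. Dominated convergence gives, as $|x|\to\infty$,
$$\langle x\rangle^{Q+s}\,u*b_l*v(x)=2^{ls}\,\tilde u(2^{-l}\lambda)\,\tilde v(2^{-l}\lambda)\,e^{i2^{-l}\lambda x_1}+o(1).$$
Only the terms with $|l|\le1$ contribute to $R\psi$. Consequently
$$\langle x\rangle^{Q+s}R\psi(x)=\tilde\psi(\lambda)^2\sum_{|l|\le1}2^{ls}\,\tilde\psi(2^{-l}\lambda)\,e^{i2^{-l}\lambda x_1}+o(1).$$
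The sum is a nonzero continuous periodic function of $x_1$. Its modulus is therefore bounded below on a fixed proportion of every large dyadic annulus. Hence $R\psi\notin L^p$ whenever $p(Q+s)\le Q$.

Take $S=I+cR$ with $0<c\|R\|<1$. By Proposition 8, both $S$ and $S^{-1}$ belong to $\mathcal A_{s,1}$. Define
$$\Phi^\pm=\sum_k\psi_k*(S^{\pm1})_{k0}\in L^1.$$
By (11), $f*\Phi^\pm=(S^{\pm1}f)*\psi$ for $f\in L^2$. In particular $\psi_k*\Phi^\pm=(S^{\pm1})_{k0}$, so $\Phi^\pm\in\mathcal K_s$. Since $S$ commutes with dyadic dilations,
$$\mathcal G_{\Phi^\pm}f=\mathcal G_\psi(S^{\pm1}f).$$
Both kernels therefore satisfy (b), and hence (a).

Let $p\le p_s$. The function $\mathcal G_\psi\psi$ is rapidly decreasing, so $\psi\in H^p$ by (B). On the other hand, $S\psi\in L^2\setminus L^p$. An $L^2$ function is bounded almost everywhere by a multiple of its grand maximal function, so $S\psi\notin H^p$. By (B), $\mathcal G_\psi(S\psi)\notin L^p$. Thus $f^+=\psi$ and $f^-=S\psi$ have the required properties. ∎
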